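\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcounter{boldSectionCounter}
\newcommand{\boldSection}[1]{\stepcounter{boldSectionCounter}%
\begin{center}\large\bfseries\S\arabic{boldSectionCounter} #1\end{center}\nopagebreak}
\newcommand{\tdt}{\times\dots\times}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{center}\Large\bfseries A short proof of the extension theorem for multilinear maps on multilinear varieties\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
\begin{center}\textbf{Abstract}\end{center}
Let $B$ be a subset of a product $G_1\tdt G_k$ of vector spaces over a finite field, cut out by $d$ multilinear forms, each depending on some of the coordinates. Gowers and Mili\'cevi\'c proved that a multilinear map on $B$ becomes the restriction of a global multilinear map once $d^{O(1)}$ further equations of this kind are imposed. Their proof uses a regularity lemma and polynomial bounds for partition rank in terms of analytic rank. In this note we give a short proof that uses only linear algebra and an average over a finite group. It needs at most $(4^kd)^{2^{k-1}}$ equations, whatever the finite field.
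\end{quote}

\boldSection{Introduction}

In their work on the inverse theorem for the $U^4$ norm~\cite{U4}, Gowers and Mili\'cevi\'c were led to study maps that are bilinear on the zero set of a few bilinear forms. Such a map need not extend to the whole space, but they showed that it does after a modest restriction (see~\cite[Corollary 3]{GM} for this formulation).

\begin{theorem}[Gowers and Mili\'cevi\'c~\cite{U4}]\label{bilinear}
Let $G_1,G_2,H$ be finite-dimensional vector spaces over $\F_p$, let $B\subset G_1\times G_2$ be the zero set of $d$ bilinear forms, and let $\phi:B\to H$ be linear in each variable. Then $\phi$ agrees with a global bilinear map on a subset of $B$ cut out by $O(d^2)$ linear and bilinear forms.
\end{theorem}

In~\cite{GM} they extended this to any number of variables. To state their result, let $G_1,\dots,G_k$ and $H$ be vector spaces over a finite field $\F$. By a \emph{form} we mean a multilinear map $\beta:\prod_{i\in I}G_i\to\F$, where $\emptyset\ne I\subset[k]$. We call $|I|$ its \emph{order}, and we also regard $\beta$ as a function on $G_1\tdt G_k$. The common zero set of $d$ forms is a \emph{multilinear variety of codimension $d$}, or just a \emph{variety}. When all coordinates but one are fixed, the values of the remaining one that give a point of the variety form a subspace or the empty set. A map from the variety to $H$ is \emph{multilinear} if it is linear on each of these subspaces.

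Our purpose is to give a simple proof of the main theorem of~\cite{GM}, in the following explicit form.

\begin{theorem}\label{main}
Let $B\subset G_1\tdt G_k$ be a multilinear variety of codimension $d$, and let $\phi:B\to H$ be multilinear. Then there are a multilinear map $\Phi:G_1\tdt G_k\to H$ and a multilinear variety $B'\subset B$ of codimension at most $(4^kd)^{2^{k-1}}$ such that $\Phi=\phi$ on $B'$.
\end{theorem}

\noindent This is~\cite[Theorem 4]{GM}, whose bound is $C_kd^{D_k}$, with $C_k=2^{k2^k}$ and $D_k=2^{k-1}$. As there, the constants are the same for all finite fields. The case $k=2$ gives back Theorem~\ref{bilinear}.

The only earlier proof that we know of is the one in~\cite{GM}, which is also the one cited in Mili\'cevi\'c's recent work on the $U^k$ norms~\cite{Uk}. It removes the forms defining $B$ by distinguishing between quasirandom and biased ones. To remove a quasirandom form, one extends $\phi$ along paths supplied by a one-sided regularity lemma, and then proves that the choice of path does not matter. To remove a biased form, one uses the polynomial bound for partition rank in terms of analytic rank due to Janzer~\cite{Janzer} and Mili\'cevi\'c~\cite{Rank}. (Chen and Ye~\cite{ChenYe} have since obtained a linear bound. For related extension problems under a high-rank hypothesis, see Kazhdan and Ziegler~\cite{KZ}.)

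The proof below uses no notion of bias or rank, no regularity lemma and no paths, and it quotes no results. To remove a form $\rho$, we look for just two suitably orthogonal points at which $\rho$ is non-zero and the other forms vanish. If we cannot find them, then $\rho$ is redundant once some equations of lower order are added. If we can, then a single formula extends $\phi$ to the points orthogonal to both, and these too are described by adding equations of lower order. The saving comes from settling for this smaller domain: the intermediate result~\cite[Theorem 12]{GM} removes a quasirandom form without adding any equations, and we neither need nor reprove it.

Several ingredients come from earlier work. From~\cite{GM} we take the plan of removing forms from the top down, the notion of orthogonality, and the expression~\eqref{sigmaDef} below (see Proposition 13 there). An invariance of that expression under rescaling is also proved there, using an auxiliary orthogonal point (Lemma 10 and Proposition 15). We obtain such an invariance by the averaging trick familiar from Maschke's theorem. Refining a variety by partial evaluations of its equations is a device used in~\cite{GM} and in~\cite[Lemma 2.3]{ChenYe}. Finally, choosing orthogonal points one after another, at the cost of equations of lower degree, is the idea of Brauer's diagonalization method~\cite{Brauer}, and an exponent of the same shape as ours occurs in Wooley's version of that method~\cite{Wooley}.

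\boldSection{Preliminaries}

\noindent\textbf{Notation.} We write $G_I$ for $\prod_{i\in I}G_i$, and we add points coordinatewise. For $t\in\F^s$ and $p\in G_{[s]}$, we put
\[tp=(t_1p_1,\dots,t_sp_s),\qquad \pi(t)=t_1\cdots t_s,\qquad \bar p=(-p_1,p_2,\dots,p_s).\]

The first lemma tells us when a partially defined multilinear map may be expanded in the usual way.

\begin{lemma}\label{expand}
If a variety $V\subset G_{[s]}$ contains a non-empty product $A_1\tdt A_s$, then it contains the product of spans $\langle A_1\rangle\tdt\langle A_s\rangle$. Hence any multilinear map on $V$ restricts to an ordinary multilinear map on this product of vector spaces.
\end{lemma}

\begin{proof}
Replace the sets $A_i$ by their spans one at a time. The product stays inside $V$, since the non-empty sections of $V$ in each direction are subspaces.
\end{proof}

For the rest of this section, fix a variety $B\subset G_{[s]}$, a form $\rho:G_{[s]}\to\F$ of order $s$, and a multilinear map $\phi:B^0\to H$, where $B^0=\{p\in B:\rho(p)=0\}$.

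A \emph{mixture} of two or three points is obtained by taking each coordinate from one of them, not always from the same one. Mixtures are counted with multiplicity, so a pair has $2^s-2$ of them and a triple has $3^s-3$. We call the points \emph{orthogonal in $B$} if they lie in $B$ and all their mixtures lie in $B^0$. This property passes from a triple to its pairs, and it survives replacing any of the points $p$ by $tp$, for any $t\in\F^s$.

If $p,q$ are orthogonal, then $p+q\in B$ by Lemma~\ref{expand}, and $\rho(p+q)=\rho(p)+\rho(q)$. So when $\rho(p)+\rho(q)=0$ we may define
\begin{equation}\label{sigmaDef}
\sigma(p,q)=\phi(p+q)-\sum_{m\text{ a mixture of }p,q}\phi(m).
\end{equation}
If $\phi$ had a multilinear extension $\Phi$ to $B$, this would equal $\Phi(p)+\Phi(q)$. The next lemma shows that $\sigma$ behaves like such a sum in any case.

\begin{lemma}\label{rules}
Let $p,q$ be orthogonal, with $\rho(p)+\rho(q)=0$.
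\begin{itemize}
\item[\textbf{(i)}] For all $t\in\F^s$ we have $\sigma(tp,tq)=\pi(t)\sigma(p,q)$.
\item[\textbf{(ii)}] If $\rho(p)=0$, then $\sigma(p,q)=\phi(p)+\phi(q)$.
\item[\textbf{(iii)}] If $p,q,r$ are orthogonal and $\rho(r)=\rho(q)$, then $\sigma(p,q)=\sigma(p,r)+\sigma(q,\bar r)$.
\end{itemize}
\end{lemma}

\begin{proof}
In \textbf{(i)}, every term of~\eqref{sigmaDef} is multiplied by $\pi(t)$. In \textbf{(ii)}, the whole of $\prod_i\{p_i,q_i\}$ lies in $B^0$, so we may expand $\phi(p+q)$ by Lemma~\ref{expand}.

For \textbf{(iii)}, let $w=(p_i+q_i+r_i)_{2\le i\le s}$. Let $M_p$ be the sum of $\phi$ over those mixtures of $p,q,r$ that take their first coordinate from $p$, and define $M_q$ and $M_r$ similarly. We claim that $(p_1+q_1,w)\in B^0$ and
\begin{equation}\label{first}
\phi(p_1+q_1,w)=\sigma(p,q)+M_p+M_q.
\end{equation}
For $J\subset\{2,\dots,s\}$, let $z^J$ be the point with coordinates $r_i$ for $i\in J$ and $p_i+q_i$ for $i\notin J$. Let $E_J$ be the sum of $\phi$ over the mixtures that use $r$ exactly in the coordinates $J$. If $J\ne\emptyset$, then every choice of $p_i$ or $q_i$ in the other coordinates gives a mixture, so Lemma~\ref{expand} shows that $z^J\in B^0$ and $\phi(z^J)=E_J$. Also $z^\emptyset=p+q\in B^0$, and $\phi(z^\emptyset)=\sigma(p,q)+E_\emptyset$ by definition. The points $z^J$ themselves form a product set, so Lemma~\ref{expand} now shows that $(p_1+q_1,w)\in B^0$ and $\phi(p_1+q_1,w)=\sum_J\phi(z^J)$. Since $\sum_JE_J=M_p+M_q$, the claim follows.

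Replacing $r$ by $\bar r$ changes the sign of $M_r$ and leaves $w$, $M_p$ and $M_q$ as they are. So the claim, applied to the triples $p,r,q$ and $q,\bar r,p$, gives
\begin{align*}
\phi(p_1+r_1,w)&=\sigma(p,r)+M_p+M_r,\\
\phi(q_1-r_1,w)&=\sigma(q,\bar r)+M_q-M_r.
\end{align*}
Adding these, using linearity in the first coordinate, and comparing with~\eqref{first}, we obtain \textbf{(iii)}.
\end{proof}

\boldSection{Extending multilinear maps using two orthogonal points}

We now allow $\rho$ to depend on only the first $s$ of the $k$ coordinates. Write points of $G_{[k]}$ as $(x,y)$, with $x\in G_{[s]}$ and $y\in G_{[k]\setminus[s]}$ (so $y$ is the empty tuple if $s=k$). If $B\subset G_{[k]}$ is a variety, then each non-empty slice $B_y=\{x:(x,y)\in B\}$ is a variety in $G_{[s]}$, to which the previous section applies.

\begin{theorem}\label{extension}
Let $B\subset G_{[k]}$ be a variety, let $\rho:G_{[s]}\to\F$ be a form of order $s$, and let $\phi:B^0\to H$ be multilinear, where $B^0=\{(x,y)\in B:\rho(x)=0\}$. Let $a,b\in G_{[s]}$ satisfy $\rho(a)=\rho(b)=-1$. Suppose that $W\subset B$ is a variety such that $x,a,b$ are orthogonal in $B_y$ for every $(x,y)\in W$. Then there is a multilinear map $\psi:W\to H$ that agrees with $\phi$ on $W\cap B^0$.
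\end{theorem}

Let $\sigma_y$ be the expression~\eqref{sigmaDef} for the slice $B_y$ and the map $\phi(\cdot,y)$. The extension is given by the formula
\begin{equation}\label{psiDef}
\psi(x,y)=\sigma_y(x,ta),\qquad\text{for any }t\in\F^s\text{ with }\pi(t)=\rho(x).
\end{equation}
The right-hand side makes sense, since $x,ta$ are orthogonal in $B_y$ and $\rho(ta)=-\rho(x)$. We first show that the choice of $t$ is immaterial. This freedom will then give multilinearity at once.

\medskip
\noindent\textbf{3.1. The formula does not depend on $t$.}
\smallskip

Fix $(x,y)\in W$. If $\rho(x)=0$, then some $t_i$ is zero, so Lemma~\ref{rules}\textbf{(ii)} gives
\[\sigma_y(x,ta)=\phi(x,y)+\phi(ta,y)=\phi(x,y).\]
This also shows that $\psi=\phi$ on $W\cap B^0$.

Suppose now that $\rho(x)\ne0$. Put $r=(\rho(x)b_1,b_2,\dots,b_s)$, so that $\rho(r)=-\rho(x)$. Let $T=\{u\in\F^s:\pi(u)=1\}$, which is a group under coordinatewise multiplication. For each $u\in T$ the points $ux,uta,r$ are orthogonal in $B_y$, and parts \textbf{(i)} and \textbf{(iii)} of Lemma~\ref{rules} give
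\[\sigma_y(x,ta)=\sigma_y(ux,uta)=\sigma_y(ux,r)+\sigma_y(uta,\bar r).\]
As $u$ runs over $T$, the product $ut$ runs over all $v\in\F^s$ with $\pi(v)=\rho(x)$. Summing over $u$, we get
\[|T|\,\sigma_y(x,ta)=\sum_{u\in T}\sigma_y(ux,r)+\sum_{v\,:\,\pi(v)=\rho(x)}\sigma_y(va,\bar r).\]
The right-hand side does not involve $t$, and $|T|=(|\F|-1)^{s-1}$ equals $\pm1$ in $\F$. Hence $\sigma_y(x,ta)$ does not depend on $t$.

\medskip
\noindent\textbf{3.2. The formula is linear in each coordinate.}
\smallskip

Let $(x,y)$ vary in $W$ with all coordinates fixed except the $i$th. If $i>s$, we may use the same $t$ throughout. Then every term of $\sigma_y(x,ta)$ has the form $\pm\phi(z,y)$ with $z$ fixed, so it is linear in $y_i$.

If $i\le s$, choose $t_i=\rho(x)$ and $t_j=1$ for $j\ne i$. Then every term of $\sigma_y(x,ta)$ is, up to sign, the value of $\phi$ at a point of $B^0$ whose $i$th coordinate is
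\[x_i+\rho(x)a_i,\qquad x_i\qquad\text{or}\qquad\rho(x)a_i,\]
and whose other coordinates are fixed. These three expressions are linear in $x_i$, and therefore so is every term. This proves Theorem~\ref{extension}.\qed

\medskip
\noindent\textbf{Remark.} The average in \S3.1 is our only use of the finiteness of $\F$, and some hypothesis on the field is needed there. Suppose that $\F$ has a non-zero derivation $\partial$, as $\mathbb{Q}(X)$ does. On $B=\F^3\times\F^3$, let $\rho(v,w)=\sum v_iw_i$. Then $\phi(v,w)=\sum(\partial v_i)w_i$ is bilinear on $B^0$. The points $x=(e_1,e_1)$, $a=(-e_2,e_2)$, $b=(-e_3,e_3)$ are orthogonal, but for $t=(\lambda,\lambda^{-1})$ we have $\sigma(x,ta)=-\lambda^{-1}\partial\lambda$, which depends on $\lambda$.

\boldSection{From the removal of one form to global multilinear maps}

For a finite list $L$ of forms, write $Z(L)\subset G_{[k]}$ for their common zero set. The main theorem is obtained by iterating the next proposition, which trades any one form for forms of lower order.

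\begin{proposition}\label{step}
Let $L$ be a finite list of forms, let $\rho$ be a member of $L$, and let $\phi:Z(L)\to H$ be multilinear. Then there are a list $L'$ and a multilinear map $\psi:Z(L')\to H$ with the following properties.
\begin{itemize}
\item The list $L'$ is obtained from $L$ by deleting $\rho$ and adding, for each $\beta$ in $L$ (including $\rho$), at most $3^k$ forms of lower order than $\beta$.
\item We have $\psi=\phi$ on $Z(L)\cap Z(L')$.
\end{itemize}
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{main}]
We may assume that $d\ge1$. Start with $\phi$ and the list of $d$ forms defining $B$. As long as the current list is non-empty, apply Proposition~\ref{step} to the current list and map, deleting a form of largest order.

Let $N_j$ be the number of forms of order at least $j$ that ever enter the list, counted with multiplicity and including the original ones. No new form has order $k$, so $N_k\le d$. Now let $j<k$. A new form of order at least $j$ arises from a form of order at least $j+1$ in the current list, and then the form deleted at that step also has order at least $j+1$. So at most $N_{j+1}$ steps produce forms of order at least $j$, and each of these steps produces at most $3^kN_{j+1}$ of them. Therefore
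\[N_j\le d+3^kN_{j+1}^2\le4^k\max(d,N_{j+1})^2,\]
and downward induction gives $4^kN_j\le(4^kd)^{2^{k-j}}$.

Each step deletes a form, so after $N_1$ steps the list is empty and we have a multilinear map $\Phi$ on all of $G_{[k]}$. Let $B'$ be the common zero set of all $N_1\le(4^kd)^{2^{k-1}}$ forms that appeared. It lies in the domain of every map in the sequence, and consecutive maps agree on it. Thus $B'\subset B$ and $\Phi=\phi$ on $B'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Relabel the coordinates so that $\rho$ is a form of order $s$ on $G_{[s]}$. Let $B$ be the variety defined by the other members of $L$, so that $Z(L)=B^0$ in the notation of Theorem~\ref{extension}.

Let $P$ be a set of at most two points of $G_{[s]}$. A \emph{$P$-specialization} of a form $\beta$ is obtained by fixing at least one, but not all, of its variables, where each fixed variable has an index $i\le s$ and receives one of the values $p_i$, $p\in P$. There are at most $3^k$ of these, and they are forms of lower order than $\beta$. Let $B(P)$ be the set of points of $B$ at which all $P$-specializations of all members of $L$ vanish. In particular $B(\emptyset)=B$. The list defining $B(P)$ has the shape required of $L'$, so it is enough to construct $\psi$ on $B(P)$ for one choice of $P$.

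If $\rho$ vanishes on some $B(P)$, then $B(P)\subset B^0$, and we take $\psi$ to be the restriction of $\phi$. Otherwise we can choose first $(a,y')\in B$ and then $(b,y'')\in B(\{a\})$ with $\rho(a)$ and $\rho(b)$ non-zero. After rescaling $a_1$ and $b_1$, we have $\rho(a)=\rho(b)=-1$. We shall check that Theorem~\ref{extension} applies to $W=B(\{a,b\})$.

Let $(x,y)\in W$, let $z\in G_{[s]}$ take each of its coordinates from one of $x,a,b$, and let $\beta$ be a member of $L$. Each argument of $\beta$ at the point $(z,y)$ comes from one of three sources, namely $(x,y)$, $a$ or $b$. There are three cases.
\begin{itemize}
\item Some arguments come from $(x,y)$ and some do not. Then $\beta(z,y)=0$, because $(x,y)\in B(\{a,b\})$.
\item All arguments come from $a$ and $b$, and both are used. Then $\beta(z,y)=0$, because $(b,y'')\in B(\{a\})$.
\item All arguments come from a single source. If $\beta$ is one of the forms defining $B$, then $\beta(z,y)=0$, because $(x,y)$, $(a,y')$ and $(b,y'')$ lie in $B$. If $\beta$ is $\rho$, then this case does not arise for a mixture $z$.
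\end{itemize}
Thus $(z,y)$ always lies in $B$, and it lies in $B^0$ when $z$ is a mixture. In other words, $x,a,b$ are orthogonal in $B_y$. Theorem~\ref{extension} now provides the map $\psi$.
\end{proof}

\end{document}
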